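# Insuring highly persistent private income

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study the hidden endowment problem of Williams (2011) when income reverts to its mean at a rate $\lambda$ below the discount rate $\rho$. The best contracts known for this problem are self-insurance contracts. I find the infimum of the insurer's cost over all incentive compatible contracts in terms of one ordinary differential equation, construct contracts that approach it, and show that no contract attains it.

These results hold for all $0<\lambda<\rho$ if the agent can conceal income shocks but cannot overstate them. They extend to arbitrary under-reporting if $\lambda\ge\rho/4$, and to bounded lies of either sign if income is risky enough.

The cost is discontinuous at $\lambda=0$. Permanent shocks cannot be insured, but any amount of mean reversion permits a gain that is bounded away from zero.

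## 1 Introduction

Income shocks are often both long-lived and hard for an insurer to verify. The benchmark model of this situation is due to Williams (2011). An agent with exponential utility privately observes an Ornstein–Uhlenbeck income process, and a risk-neutral insurer commits to transfers that depend on her reports.

Bloedel, Krishna and Strulovici (2023, henceforth BKS) show that the contract proposed by Williams is not optimal when income is mean-reverting. They improve on it within a one-parameter family of self-insurance contracts. This leaves open what an unrestricted insurer can achieve. I address this question for highly persistent income, $0<\lambda<\rho$.

The main result, Proposition 2, has three parts. First, the lowest cost of insurance, measured as a perpetual flow in excess of the complete information cost, is
$$\frac{\theta\sigma^2\bar k^2}{2\rho}.$$
Here $\theta$ is risk aversion, $\sigma$ is income volatility, and $\bar k$ is the limit at infinity of the solution to a scalar differential equation. Second, every sequence of contracts approaching this cost converges to the same allocation. Third, that allocation is not incentive compatible, so an optimal contract does not exist.

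The reason for non-existence is simple. A liar has hidden income, which makes current punishments less painful to her. Her advantage fades at rate $\lambda$, so the insurer prefers to postpone punishments. In the limit he lets consumption fall no faster than $\lambda$ along any history. When $\lambda<\rho$, such a decline has bounded present value and cannot deter large lies.

Postponement also explains Proposition 3. At $\lambda=0$ it is useless, and no insurance is possible. At any $\lambda>0$ it yields a gain that does not vanish as $\lambda\downarrow0$. Self-insurance contracts miss all of this gain in the limit.

Section 2 sets out the model and Section 3 two benchmarks. Section 4 introduces an auxiliary problem whose solution describes the limit allocation. Section 5 shows that this allocation bounds the cost of every contract from below and can be approximated by globally incentive compatible contracts. Section 6 collects the results, and Section 7 states the cases that remain open.

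### Related literature

The method is similar in outline to that of Farinha Luz (2022), who studies insurance with two persistent risk types and observable losses. He describes a policy by the utility it promises and the wedge with which it threatens a liar. Inverse marginal utility is then affine in the marginal costs of these two quantities, and monotonicity properties of a relaxed solution deliver global incentive compatibility. Here there is a continuum of types. The threat is a derivative, and the monotonicity properties are shape restrictions on the solution of a differential equation.

Threat-keeping goes back to Fernandes and Phelan (2000). Its first-order form is due to Williams (2011), Kapička (2013) and Farhi and Werning (2013). The use of multipliers as state variables follows Marcet and Marimon (2019). I verify incentives by bounding a liar's continuation value, as do Di Tella and Sannikov (2021), and by a version of the integral monotonicity condition of Pavan, Segal and Toikka (2014). The concavity proof adapts the envelope method of Alvarez, Lasry and Lions (1997).

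The closest paper is BKS. They also show that Williams's contract is optimal for permanent shocks, and that their best self-insurance contract sends the agent to bliss when mean reversion is slow. In the limit allocation found here, consumption instead tends to $-\infty$.

Thomas and Worrall (1990) and Bloedel, Krishna and Leukhina (2025) study immiseration with finitely many types. Loch-Temzelides (2026) obtains existence of an optimum with finitely many taste states in continuous time. Non-existence here resembles that in Mirrlees (1999), but the cost stays strictly above the first best.

## 2 Model

#### Income and preferences

Income follows $dy_t=(\bar y-\lambda y_t)\,dt+\sigma\,dW_t$, where $y_0$ is known and $W$ is a Brownian motion observed only by the agent. Her flow utility is $-e^{-\theta c}$. Both parties discount at rate $\rho$.

I choose units of time and money so that $\rho=\theta=1$. From now on $\lambda$ and $\sigma$ stand for $\lambda/\rho$ and $\theta\sigma/\sqrt\rho$. Unless stated otherwise, $0<\lambda<1$ and $\sigma>0$.

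#### Reports

The agent reports $y_t+m_t$. The lie is $m_t=\int_0^t\Delta_u\,du$, where $\Delta$ is progressively measurable and $\int_0^T\Delta^2dt<\infty$ almost surely for each $T$. The shocks implied by her reports are
$$\hat W_t=W_t+\frac1\sigma\int_0^t\alpha_u\,du,\qquad \alpha=\Delta+\lambda m .$$
On each bounded interval the law of $\hat W$ is absolutely continuous with respect to Wiener measure (Liptser and Shiryaev, 2001, Theorem 7.4).

I consider four sets of reporting strategies.

- $\mathcal M_0=\{\Delta\le0\}$. Lies can never shrink. This is Williams's restriction.
- $\mathcal M_1=\{\alpha\le0\}$. Shocks can be concealed but not overstated.
- $\mathcal M_2=\{m\le0\}$. Income can be understated in any way, as in the one-sided constraint discussed by BKS.
- $\mathcal M_3$ consists of all lies, of either sign, that are bounded by some constant.

We have $\mathcal M_0\subset\mathcal M_1\subset\mathcal M_2$. No bound or no-Ponzi condition is imposed in these three sets.

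#### Contracts

A contract is a progressively measurable functional $c$ of $\hat W$. The insurer pays $c_t$ minus reported income, so the agent consumes $c_t-m_t$. I identify a contract with $z=e^{-c}$. The agent minimizes her *loss*
$$L(z,m)=\mathbb E\int_0^\infty e^{-t}e^{m_t}z_t(\hat W)\,dt .$$

A contract is *feasible* for $\mathcal M_i$ if $L(z,0)\le1$ and $L(z,0)\le L(z,m)$ for all $m\in\mathcal M_i$. A different outside option only shifts consumption by a constant. Up to expected income, the insurer's cost is
$$J(c)=\mathbb E\int_0^\infty e^{-t}c_t(W)\,dt .$$
Let $J_i$ be the infimum of $J$ over contracts feasible for $\mathcal M_i$.

## 3 Complete information and irreversible lies

Since $c\ge1-z$, the constraint $L(z,0)\le1$ implies $J(c)\ge0$, with equality only for $c\equiv0$. This is the complete information contract. It is not incentive compatible.

Under Williams's restriction it can be approximated. Define
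$$\mathcal E_t(W)=e^{-\sigma W_t-\sigma^2t/2},\qquad z^\flat_t=\frac{e^t\,\mathcal E_t(\hat W)}{(1+t)^2},\qquad I_t=\int_0^t|m_u|\,du .$$
If $m\le0$, then $\sigma\hat W=\sigma W+m-\lambda I$. Hence
$$L(z^\flat,m)=\int_0^\infty\frac{\mathbb E[\mathcal E_t(W)e^{\lambda I_t}]}{(1+t)^2}\,dt\ \ge\ 1=L(z^\flat,0).\tag{1}$$

**Proposition 1.** *For every $\lambda>0$, $J_0=0$, and this infimum is not attained.*

*Proof.* A nonzero $m\in\mathcal M_0$ satisfies $m_{t_0}\le-\varepsilon_0$ with positive probability for some $t_0,\varepsilon_0>0$. On that event $I_t\ge\varepsilon_0(t-t_0)$ for all $t\ge t_0$, so (1) is infinite. Therefore $z=1-\varepsilon+\varepsilon z^\flat$ is feasible. Its cost is at most $-\log(1-\varepsilon)$. Zero cost requires $c\equiv0$, which is not feasible. ∎

The rest of the paper concerns $\mathcal M_1$, $\mathcal M_2$ and $\mathcal M_3$, where lies can fade.

## 4 Auxiliary problem

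### 4.1 Definition

The auxiliary problem is to deliver, at least cost, a promised loss $Z$ and a sensitivity $P$ of that loss to hidden income. Let $A$ and $B$ be the multipliers on these two constraints. The first-order conditions suggest that $e^{c}=A+B$, that $A$ is a martingale, and that $AZ+BP=1$.

In terms of $x=1/(BZ)$ and $k=P/Z$, they reduce to
$$\tfrac12\sigma^2x^2k^2k''=F(x,k,k'),\qquad x>0,\tag{2}$$
where
$$F(x,k,j)=\sigma^2x^2kj(1-j)+\lambda(k-xj)+(1-j)\Big(\frac{x^2}{1+x-k}-x\Big).$$
This derivation is only motivation. The proofs start from (2).

**Lemma 1.** *Equation (2) has a smooth, concave, nondecreasing solution with $0<k(x)<x$, $k(x)\le1/(1+\lambda)$, and $k(x)/x\to1$ as $x\downarrow0$.*

*Proof.* In Appendix A. ∎

Fix such a solution and let $\bar k=\lim_{x\to\infty}k(x)$. Proposition 2 will show that $\bar k$ does not depend on the choice. Define
$$a=x-k,\quad \delta=xk',\quad n=k-\delta,\quad p=k/x,\quad b=1/(1+a),\quad \varphi=b/p,$$
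$$R=k(a+n),\quad q=\sigma^2R,\quad \eta=(a+n)b,\quad \gamma=k\eta,\quad v=(1-k)\eta-\lambda n .$$
By Lemma 1, $0\le n\le k<1$, and $a$ increases strictly from $0$ to $\infty$.

I regard all of these as functions of a variable $s\in\mathbb R$ with $ds=dx/(kx)$, and write a dot for $d/ds$. The definitions give
$$\dot k=k\delta,\quad \dot a=R,\quad \dot p=-np,\quad \dot\varphi=\varphi(n-\gamma),\quad \dot n=-kx^2k''\ge0,\tag{3}$$
$$\eta=1-(1-n)b,\qquad \varphi-1=\frac{(1-k)(1-b)}k,\qquad k\varphi(1-n)=\delta+(1-k)\eta .\tag{4}$$
Equation (2) becomes the first identity below, and the second follows by differentiating $q$:
$$\tfrac12\sigma^2k\dot n+q\delta=v,\qquad \dot q=nq+2v.\tag{5}$$
Combining (4) and (5),
$$k\varphi(1-n)=\tfrac12\sigma^2k\dot n+\lambda n+(1+q)\delta .\tag{6}$$

### 4.2 Monotonicity

The results for $\mathcal M_i$ use the following condition $C_i$.

- $C_1$: no restriction.
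- $C_2$: $\lambda\ge1/4$ or $\bar k\le1/2$.
- $C_3$: $\bar k\le1/2$.

Proposition 3 shows that $\sigma\ge5$ implies $C_3$, whatever $\lambda$ is. Let $\kappa=\max\{1,n/(1-k)\}$. This function is nondecreasing in $s$, and it equals one everywhere under $C_3$.

**Lemma 2.**

*(i) The function $\varphi$ is bounded, and $1/k\le C+|s|$ for some constant $C$. As $s\to-\infty$, $\varphi\to1$, while $k,\ a,\ n/k,\ \dot n/k,\ q,\ \dot q$ and $\gamma$ tend to zero.*

*(ii) Under $C_2$, $\varphi$ is nondecreasing and $\dot q\le(1-\gamma)(1+\kappa q)$.*

*Proof.* In Appendix B. ∎

### 4.3 The limit allocation

For $A,B>0$, let $\mathcal R(A,B)=BR$, with $R$ evaluated where $a=A/B$. Set $\mathcal R(A,0)=\bar kA$. Define $c^*=\log(A+B)$, where
$$dA=\sigma\mathcal R\,d\hat W,\qquad dB=(\sigma^2\mathcal R-\lambda B)\,dt,\qquad (A_0,B_0)=(1,0).\tag{7}$$

**Lemma 3.** *System (7) has a unique global strong solution, with $A_t,B_t>0$ for $t>0$. Define $s_t$ by $a(s_t)=A_t/B_t$. For $t>0$ we have $z=e^{-c^*}=\varphi p/B$ and*
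$$ds=\mu\,dt+\sigma\,d\hat W,\qquad dB=(q-\lambda)B\,dt,\qquad \mu=\varphi-\frac{1+q-\lambda}k+\frac{\sigma^2n}2.\tag{8}$$
*The processes $Z=1/(xB)$ and $P=p/B=kZ$ start from $(1,\bar k)$ and satisfy*
$$dZ=(Z-z)\,dt-\sigma P\,d\hat W,\qquad dP=((1+\lambda)P-z)\,dt-\sigma nP\,d\hat W.\tag{9}$$
*Finally, $J(c^*)=\sigma^2\bar k^2/2$.*

*Proof.* In Appendix C. ∎

The step from (8) to (9) uses no property of the pair $(\varphi,q)$ other than (6). This will allow me to modify the allocation.

## 5 Incentives

### 5.1 Relaxed problem

The lower bound uses only bounded strategies in $\mathcal M_1$. These also belong to $\mathcal M_2$ and $\mathcal M_3$.

**Lemma 4.** *If $c$ is feasible for $\mathcal M_1$, $\mathcal M_2$ or $\mathcal M_3$, then*
$$J(c)-J(c^*)\ \ge\ \mathbb E\int_0^\infty e^{-t}\big[e^{c^*-c}-1-(c^*-c)\big]dt\ \ge\ 0.\tag{10}$$

*Proof.* Let $z=e^{-c}$. Under truth-telling, define
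$$Z^c_t=\mathbb E_t\int_t^\infty e^{-(u-t)}z_u\,du,\qquad P^c_t=\mathbb E_t\int_t^\infty e^{-(1+\lambda)(u-t)}z_u\,du .$$
Martingale representation gives $dZ^c=(Z^c-z)dt-\sigma\xi\,dW$ for some predictable $\xi$. I first show that $\xi\ge P^c$.

Let $\tau$ be the first time at which $t$, $|W_t|$ or $\int_0^t\xi^2du$ reaches $N$. For $t_1<t_2$ and an event $E$ known at $t_1$, let $\iota=1_E1_{(t_1,t_2]}1_{[0,\tau]}$. Consider the strategy $\alpha=-\varepsilon\iota(\hat W)$. The variable $X=\int\iota\,dW$ is bounded. By Girsanov's theorem, the loss from this strategy is
$$\mathbb E\Big[e^{-\varepsilon X/\sigma-\varepsilon^2\int\iota\,du/(2\sigma^2)}\int_0^\infty e^{-t}z_t\exp\Big(-\varepsilon\int_0^te^{-\lambda(t-u)}\iota_u\,du\Big)dt\Big].$$
Its derivative at $\varepsilon=0$ is $\mathbb E\int e^{-t}\iota(\xi-P^c)\,dt$, and incentive compatibility makes this nonnegative. Thus the finite signed measure with density $e^{-t}(\xi-P^c)1_{[0,\tau]}$ is nonnegative on predictable rectangles, and hence on all predictable sets. Letting $N\to\infty$ gives $\xi\ge P^c$.

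By (7), the nonnegative process
$$e^{-t}(A_tZ^c_t+B_tP^c_t)+\int_0^te^{-u}(A_u+B_u)z_u\,du$$
has drift $e^{-t}\sigma^2\mathcal R(P^c-\xi)\le0$. It is therefore a supermartingale, and
$$\mathbb E\int_0^\infty e^{-t}e^{c^*-c}\,dt\le Z_0^c\le1.$$
This is equivalent to (10). ∎

### 5.2 Deferred punishments

I now modify $c^*$ after very bad histories, so that postponed punishments are eventually carried out. Let $\chi_0$ be smooth and nondecreasing, equal to $\lambda/2$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Put $\chi(s)=\chi_0(s+N)$ and
$$1+q_N=\chi(1+q),\qquad \varphi_N=\varphi-(1-\chi)\frac{(1+q)\delta}{k(1-n)},\qquad w_N=e^s\varphi_Np .$$
The pair $(\varphi_N,q_N)$ satisfies (6) and equals $(\varphi,q)$ for $s\ge-N$. Define $\mu_N$ from it as in (8).

The contract $c^N$ follows $c^*$ until $s$ first reaches $-N$. From then on, $(s,B)$ follows (8) with $(\mu_N,q_N)$, and $z^N=\varphi_Np/B$. Equations (9) continue to hold.

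**Lemma 5.** *For large $N$:*

*(i) $\varphi_N$ lies between positive constants independent of $N$, and $\mu_N$ is bounded below on every left half-line.*

*(ii) Under $C_2$, $\dot w_N>0$ and $\dot q_N\le(\dot w_N/w_N)(1+\kappa q_N)$.*

*Moreover, $J(c^N)\to J(c^*)$ as $N\to\infty$.*

*Proof.* Use $\delta/k=1-n/k$ and Lemma 2(i). Uniformly on $s\le-N$, both $\varphi_N$ and $1+q_N$ equal $\chi+o(1)$, and their derivatives equal $\dot\chi+o(1)$. In particular $\mu_N\ge0$ for $s\le-N-1$, which gives (i). Since $\mu_N$ is also bounded above on right half-lines, $s$ does not explode.

On $s\le-N$ we have $\kappa=1$ and
$$\dot w_N/w_N=1+\dot\chi/\chi+o(1),\qquad \dot q_N/(1+q_N)=\dot\chi/\chi+o(1).$$
On $s\ge-N$ we have $\dot w_N/w_N=1-\gamma$, and Lemma 2(ii) applies. This proves (ii).

Finally, $c^N=-\log\varphi_N-\log P$. By (9), $\log P$ has drift and volatility bounded independently of $N$. Hence $\mathbb E(c^N_t)^2\le C(1+t^2)$. Since $c^N=c^*$ until a time that tends to infinity, the costs converge by uniform integrability. ∎

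### 5.3 Sufficiency

Fix a large $N$ and write $z=z^N$. The next lemma provides a lower bound for the continuation loss of an agent who has lied.

**Lemma 6.** *Let $i\in\{1,2,3\}$, assume $C_i$, and let $m\in\mathcal M_i$. There is a positive continuous process $V$ with $V_0=1$ and $V\le e^{|m|}Z$ such that, for $t>0$,*
$$dV=(V-e^mz+hV)\,dt+\varrho V\,dW,\tag{11}$$
*where $h\ge0$ and $\varrho$ is bounded. If $m\equiv0$, then $h\equiv0$.*

*Proof.* The cases $i=2,3$ are in Appendix D. For $i=1$, choose $\nu$ so large that $\lambda-1/\nu\ge\sqrt{\nu+1}/\nu$. Set
$$g(u)=(1-u/\nu)^{-\nu}\quad(u\le0),\qquad V=Z\,g(km).$$
The function $g$ is convex and satisfies $0<g'\le g\le1$.

For fixed $m$, $V=Zg(mP/Z)$ is convex in $(Z,P)$, so the second-order Itô term is nonnegative. Write $u=km$. Using (9), $\sigma d\hat W=\sigma dW+\alpha\,dt$ and $dm=(\alpha-\lambda m)dt$, we obtain
$$hV\ \ge\ \alpha P\,[g'-g+\delta mg']+z\,[e^m-g-(m-u)g'],$$
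$$\varrho=\sigma(-k+\delta ug'/g).$$
The volatility is bounded because $|u|g'/g\le\nu$. The first term in the bound on $hV$ is nonnegative because $\alpha\le0$, $m\le0$ and $\delta\ge0$.

For the second term, let $K=1/k-1-1/\nu\ge\lambda-1/\nu$. Then
$$g+(m-u)g'=(1+|u|/\nu)^{-\nu-1}(1-K|u|).$$
If this is positive, its logarithm is at most
$$-\Big(1+\frac1\nu+K\Big)|u|+\frac{u^2}2\Big(\frac{\nu+1}{\nu^2}-K^2\Big)\le-\frac{|u|}k=m .$$
So the second term is nonnegative as well. ∎

It remains to rule out rolling a lie over forever.

**Lemma 7.** *In the setting of Lemma 6, suppose that $m$ is bounded, or that $m\le0$ and $L(z^\flat,m)<\infty$. Then $L(z^N,m)\ge1$, with equality for $m\equiv0$.*

*Proof.* Let $f=e^mz/V$, so that $f\ge e^{-2|m|}\varphi_Nk(s)$. Let $\Lambda$ be the stochastic exponential of $\int\varrho\,dW$, and let $Q_T$ have density $\Lambda_T$. By (11), $e^{-t}V_t=\Lambda_t\exp\int_0^t(h-f)\,du$. Therefore
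$$\mathbb E\int_0^Te^{-t}e^{m_t}z_t\,dt\ \ge\ 1-\mathbb E^{Q_T}\exp\Big(-\int_0^Tf\,dt\Big),$$
with equality if $m\equiv0$. I show that the last expectation tends to zero.

First, there are constants $K,C$ such that $Q_T(I_t>Kt)\le Ce^{-t}$ for $1\le t\le T$. This is clear if $m$ is bounded. Otherwise, $\mathbb E[\mathcal E_t(W)e^{\lambda I_t}]$ is nondecreasing in $t$, so finiteness of (1) bounds it by $C(1+t)$. By the Cauchy–Schwarz inequality and boundedness of $\varrho$,
$$Q_T(I_t>Kt)\le\mathbb E[\Lambda_t^2/\mathcal E_t]^{1/2}\,\mathbb E[\mathcal E_t1_{\{I_t>Kt\}}]^{1/2}\le e^{Ct}\big(C(1+t)e^{-\lambda Kt}\big)^{1/2}.$$
A large $K$ gives the claim.

Next let $r=s-m$, which starts at $+\infty$. For a $Q_T$-Brownian motion $\tilde W$,
$$dr=(\mu_N(s)+\lambda m+\sigma\varrho)\,dt+\sigma\,d\tilde W .$$
When $r\le0$, $s$ is bounded above, so $\mu_N(s)$ is bounded below. Integrating from the last zero of $r$ gives
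$$r_t\ge-Ct-\lambda I_t-2\sigma\max_{u\le t}|\tilde W_u| .$$

Consider the event that $I_t\le Kt$ and $\max_{u\le t}|\tilde W_u|\le t$ for every $t=2^j$ in $[2^{j_0},T]$. Its probability tends to one as $j_0\to\infty$, uniformly in $T$. On this event, each block $[t/2,t]$ contains a set of measure at least $t/4$ on which $|m|\le4K$. There $s\ge-C't$, so Lemma 2(i) gives $f\ge c_1/t$ for a constant $c_1>0$. Each block therefore adds at least $c_1/4$ to $\int f\,dt$. Let $T\to\infty$ and then $j_0\to\infty$. ∎

## 6 Cost and consumption dynamics

**Proposition 2.** *Let $0<\lambda<1$ and $i\in\{1,2,3\}$, and assume $C_i$. Then:*

*(i) $J_i=\sigma^2\bar k^2/2$.*

*(ii) If feasible contracts $c^j$ satisfy $J(c^j)\to J_i$, then $\mathbb E\int_0^\infty e^{-t}|c^j_t-c^*_t|\,dt\to0$.*

*(iii) No feasible contract attains $J_i$.*

*(iv) Under truth-telling, $c^*_t/t\to-\lambda$ almost surely.*

*Proof.* (i) Lemmas 3 and 4 give the lower bound. For $i=3$, $c^N$ is feasible by Lemma 7.

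For $i=1,2$, use $(1-\varepsilon)z^N+\varepsilon z^\flat$, whose truthful loss is one. A strategy with $L(z^\flat,m)=\infty$ is unprofitable. For any other strategy, both components give a loss of at least one, by (1) and Lemma 7. This contract is therefore feasible. Its cost is at most $J(c^N)-\log(1-\varepsilon)$, and Lemma 5 completes the argument.

(ii) For each $\varepsilon>0$ there is a constant $C_\varepsilon$ with $|u|\le\varepsilon+C_\varepsilon(e^u-1-u)$ for all $u$. Apply (10).

(iii) By (10), an optimal contract would equal $c^*$ almost everywhere. By (7), under every reporting strategy,
$$e^{-c^*_t}\le\frac1{B_t}\le\frac{e^{\lambda(t-1)}}{B_1}\qquad(t\ge1).$$
Choose $\varepsilon>0$ so that $E=\{B_1\ge\varepsilon\}$ has positive probability. Let the agent report truthfully, except that on $E$ she sets $\alpha=-M$ after time 1. This is a bounded strategy in $\mathcal M_1$. On $E$, her loss after time 1 is at most
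$$\frac1\varepsilon\int_1^\infty e^{-t+\lambda(t-1)}\exp\Big(-\frac M\lambda\big(1-e^{-\lambda(t-1)}\big)\Big)dt .$$
Because $\lambda<1$, this tends to zero as $M\to\infty$. The corresponding truthful loss is positive, so $c^*$ is not incentive compatible.

(iv) We have $\mu=\varphi-(1-\lambda)/k-\sigma^2(a+n/2)$, which tends to $-\infty$ as $s\to\pm\infty$. The scale function of $s$ is therefore bounded below and unbounded above, so $s_t\to-\infty$ almost surely. Then $q\to0$ and $a\to0$. The claim follows from $c^*=\log B+\log(1+a)$ and (8). ∎

I now compare very persistent shocks with permanent ones. Part (i) below is the BKS result for $\lambda=0$, proved here for the present strategy sets.

**Proposition 3.**

*(i) If $\lambda=0$, then $J_1=J_2=J_3=\sigma^2/2$.*

*(ii) For every $\lambda\in(0,1)$,*
$$\bar k\le1-\tfrac12e^{-4/\sigma^2},\qquad \tfrac12\sigma^2\bar k^2\le\tfrac12+\log(1+\sigma).$$

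*Consequently $J_1$ is discontinuous at $\lambda=0$ for every $\sigma>0$. If $\sigma\ge5$, then $C_3$ holds for all $\lambda\in(0,1)$, and $J_2$ and $J_3$ are discontinuous there too.*

*Proof.* (i) The contract $c=\sigma\hat W+\sigma^2t/2$ gives loss one under every strategy and costs $\sigma^2/2$. For any feasible contract, the proof of Lemma 4 gives $\xi\ge P^c=Z^c$. With $Y_t=e^{\sigma W_t+\sigma^2t/2}$, the process $e^{-t}Y_tZ^c_t+\int_0^te^{-u}Y_uz_u\,du$ is then a supermartingale. As in (10), $J(c)\ge\mathbb E\int e^{-t}\log Y_t\,dt=\sigma^2/2$.

(ii) By (5), $q\delta\le(1-k)\eta$. That is,
$$\sigma^2kk'\,x(1+x-k)\le1-k .$$
This implies $\sigma^2kk'\le1/(x(1+x))$. Integrating from $1/\sigma$ to $\infty$ and using $k(x)<x$ gives the second bound, which yields $\bar k\le1/2$ when $\sigma\ge5$.

Where $k\ge1/2$ we have $x>1/2$ and $k'/(1-k)\le2/(\sigma^2x^2)$. Integrating from the point where $k=1/2$ gives the first bound. If there is no such point, that bound is immediate. ∎

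In the present units, the self-insurance contract with interest rate $\beta>0$ satisfies $z=\beta Z$ and $P=\beta Z/(\beta+\lambda)$. Its cost is
$$\beta-1-\log\beta+\frac{\sigma^2\beta^2}{2(\beta+\lambda)^2},$$
and Williams's contract is the case $\beta=1$. As $\lambda\downarrow0$, the minimum over $\beta$ tends to $\sigma^2/2$. The true infimum grows at most logarithmically in $\sigma$. The ratio of the two costs is therefore unbounded, under each of $\mathcal M_1$, $\mathcal M_2$ and $\mathcal M_3$.

## 7 Conclusion

When hidden income fades more slowly than the parties discount, the insurer can always gain by postponing punishments further. Under the conditions of Proposition 2, the problem has a well-defined value and a unique limit allocation, but no solution.

The analysis covers all $0<\lambda<1$ for $\mathcal M_0$ and $\mathcal M_1$. Two regions remain open: $\mathcal M_2$ with $\lambda<1/4$ and $\bar k>1/2$, and $\mathcal M_3$ with $\bar k>1/2$. There I have proved only the lower bound $\sigma^2\bar k^2/2$.

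Some restriction is needed for the argument in Appendix D. Along a sequence $s\to\infty$ with $\dot n\to0$, the derivative $\partial_rD(s,s)$ of the function used there tends to $(1-\bar k)(1-2\bar k)+\lambda\bar k^2$. At $\bar k=2/3$ this equals $(4\lambda-1)/9$. When it is negative, the contracts constructed here fail a second-order condition for reversible lies.

# Appendix

## A Proof of Lemma 1

*Step 1: existence.* I use the method of lower and upper solutions (De Coster and Habets, 2006, Chapter II). Suppose that on a compact interval a lower solution lies below an upper solution, which may be the minimum of two smooth ones. Suppose also that the right-hand side is continuous between them and grows at most quadratically in the derivative. Then the Dirichlet problem with data between them has a solution between them. All solutions between them satisfy a common derivative bound.

The function $k=x$ solves (2). With $k^*=1/(1+\lambda)$,
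$$F(x,k^*,0)\ge\lambda k^*-(1-k^*)=0.$$
So $\min\{x,k^*\}$ is an upper solution.

For $k=\varepsilon u$ with $u=x/(1+x)$, the left side of (2) is at least $-\sigma^2\varepsilon^3u$. The right side is at most $[\sigma^2\varepsilon^2+\lambda\varepsilon-(1-\varepsilon)^2]u$. So for small $\varepsilon$ this is a lower solution, and it lies below $\min\{x,k^*\}$.

Solve on $[1/j,j]$ and take a locally convergent subsequence as $j\to\infty$. This gives a smooth solution with $\varepsilon u\le k\le\min\{x,k^*\}$. It cannot touch the solution $k=x$, by uniqueness for the initial value problem.

*Step 2: an identity.* For a smooth function $\ell<1$, put
$$\mathcal K[\ell]=\tfrac12\sigma^2\ell^2(1-\ell')+(1-\lambda)\frac\ell x+\log\frac{1+x-\ell}x,\qquad F[\ell]=F(x,\ell,\ell').$$
Differentiation gives $x^2\mathcal K[\ell]'=-\ell+F[\ell]-\frac12\sigma^2x^2\ell^2\ell''$. Hence, for affine $\ell$,
$$(\mathcal K[k]-\mathcal K[\ell])'=\frac{\ell-k-F[\ell]}{x^2}.\tag{12}$$

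*Step 3: behavior at zero.* Suppose $k\le\ell=jx$ near zero for some $j<1$. The right side of (12) is then at least $(1-j)/x-C$, so $\mathcal K[k]-\mathcal K[\ell]\to-\infty$ as $x\downarrow0$. But this difference equals $-\frac12\sigma^2k^2k'+O(1)$. Thus $(k^3)'\to\infty$, which contradicts $0<k<x$. Hence $\limsup_{x\downarrow0}k/x=1$.

*Step 4: concavity.* The least concave majorant of $k$ is positive, nondecreasing and at most $\min\{x,k^*\}$. Suppose it exceeds $k$ on a maximal interval $(x_1,x_2)$. There it is an affine function $\ell$ with slope in $[0,1]$.

If $x_1=0$, Step 3 forces $\ell=x$. This is impossible, because that line is unbounded and never touches $k$. So $x_1>0$.

At each finite endpoint, $\ell$ is tangent to $k$ from above. There $k''\le0$, and so $F[\ell]\le0$. I claim that $F[\ell]\le0$ on the whole interval. If $x_2<\infty$, this holds because $F[\ell]$ is convex in $x$: both $x^2\ell$ and $x^2/(1+x-\ell)$ are convex. If $x_2=\infty$, then $\ell$ is constant and $F[\ell]=\lambda\ell-(1-\ell)x/(1+x-\ell)$ is decreasing.

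By (12), $\mathcal K[k]-\mathcal K[\ell]$ increases strictly from its value zero at $x_1$. If $x_2<\infty$, this contradicts tangency at $x_2$. If $x_2=\infty$, the difference equals $\frac12\sigma^2(k^2-\ell^2-k^2k')+o(1)$. Then $k^2k'$ is eventually below a negative constant, which contradicts $k>0$.

So $k$ equals its concave majorant. It is therefore concave and nondecreasing, and $k/x\to1$. ∎

## B Proof of Lemma 2

(i) As $s\to-\infty$, $x\to0$. Hence $k,a,n,\gamma\to0$ and $\varphi=b/p\to1$. As $s\to\infty$, concavity gives $\delta\le2(k(x)-k(x/2))\to0$. Therefore
$$b\to0,\quad n,\gamma\to\bar k,\quad \varphi\to1/\bar k,\quad v\to1-\bar k-\lambda\bar k .\tag{13}$$
So $\varphi$ is bounded. The derivative of $1/k$ is $-\delta/k\in[-1,0]$, which gives $1/k\le C+|s|$.

For $s$ sufficiently negative, $\lambda<1$ and (5) give
$$\tfrac12\sigma^2k\dot n=(a+n)[(1-k)b-\sigma^2k\delta]-\lambda n\ge\tfrac12(1-\lambda)(a+n).$$
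Since $k\to0$, eventually $\dot a+\dot n\ge a+n$, so $a+n=O(e^s)$. Also $0\le v\le a+n$. The remaining limits now follow from (5) and the bound on $1/k$.

(ii) *Step 1: critical points of $\varphi$.* Write $\omega=1-b$ and $\psi=\varphi-1>0$. At a critical point, $n=\gamma$. Then (3)–(5) give
$$\delta=k(1-\gamma)b,\qquad \gamma(1-kb)=k\omega,\qquad \gamma=\frac{\omega^2}{\omega^2+\psi},\qquad \dot\gamma=\frac{2vb}{\sigma^2}.$$
Since $\ddot\varphi=\varphi(\dot n-\dot\gamma)$ there,
$$\frac{\sigma^2\ddot\varphi}{2\varphi}=\frac{v(1-kb)-q\delta}k=\psi-\lambda\omega-\sigma^2\gamma(1-\gamma)=\psi\,[1-\Theta(\omega,\psi)],$$
where
$$\Theta(\omega,\psi)=\frac{\lambda\omega}\psi+\frac{\sigma^2\omega^2}{(\omega^2+\psi)^2}.$$

The function $\Theta$ is strictly decreasing in $\psi$. Put $\Gamma=\omega^2/(\omega^2+\psi)$ and $T=\lambda\omega/\psi$. For $\omega\le1$ we have $T\ge\lambda\Gamma/(1-\Gamma)$. Wherever $\Theta=1$,
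$$\omega\,\partial_\omega\Theta=T-2(2\Gamma-1)(1-T).$$
This is positive if $\Gamma\le1/2$. If $\Gamma>1/2$ and $\lambda\ge1/4$, it is at least
$$\frac{20\Gamma^2-25\Gamma+8}{4(1-\Gamma)}>0 .$$
So under $C_2$, as $\omega$ rises, $\Theta$ can cross one only upward in the region $\Gamma\le\bar k$.

*Step 2: $\varphi$ is nondecreasing.* Suppose not. Since $\varphi>1=\varphi(-\infty)$, there is a local maximum $s_1$ beyond which $\varphi$ takes a smaller value. Let $s_2\in(s_1,\infty]$ minimize $\varphi$ on $[s_1,\infty]$, chosen finite if possible. With subscripts denoting values at these points, $\omega_1<\omega_2$, $\psi_1>\psi_2$ and $\Theta(\omega_1,\psi_1)\ge1$.

If $s_2$ is finite, Step 1 gives $\Theta(\omega_2,\psi_2)\le1$. If $s_2=\infty$, then $n\le\gamma$ along a sequence tending to infinity. Along it, $\delta\ge k(1-n)b$, so $v\ge q\delta\ge\sigma^2\gamma k(1-n)$. By (13),
$$1-\bar k-\lambda\bar k\ge\sigma^2\bar k^2(1-\bar k),$$
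which again says that $\Theta(\omega_2,\psi_2)\le1$.

In both cases $\Gamma(\omega,\psi_1)\le\Gamma(\omega_2,\psi_2)\le\bar k$ for $\omega\le\omega_2$. Step 1 then gives $\Theta(\omega_2,\psi_1)\ge1$, and hence $\Theta(\omega_2,\psi_2)>1$. This is a contradiction.

*Step 3: a bound on $\varphi$.* We now have $n\ge\gamma$, so $q\delta\le\sigma^2\gamma k(1-n)$. Since $n$ is bounded, $\dot n\to0$ along a sequence tending to infinity. Then (5) and (13) give $1-\bar k-\lambda\bar k\le\sigma^2\bar k^2(1-\bar k)$. Consequently
$$\psi\le1/\bar k-1\le\lambda+\sigma^2/4 .$$

*Step 4: the inequality for $\dot q$.* By (5),
$$(1-\gamma)(1+\kappa q)-\dot q=q[\kappa(1-\gamma)-n]+[1-\gamma-2v].$$
Since $1-\gamma=1-k+k(1-n)b$ and $\kappa(1-k)\ge n$,
$$\kappa(1-\gamma)-n\ge b\,[\kappa(1-k)-n+\kappa k(1-n)].$$
If $n+k\le1$, the last bracket is $1-n-kn\ge(1-n)^2\ge1/4$. Otherwise $k>1/2$, and the bracket is at least $k\max\{n,1-n\}\ge1/4$. So the first term is at least $qb/4=\sigma^2\gamma/4$.

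For the second term, use $1-\eta\ge(1-k)b\eta$ and $n\ge\gamma$:
$$1-\gamma-2v=(1-\eta)-(1-k)\eta+2\lambda n\ge\gamma(2\lambda-\psi).$$
The sum of the two terms is nonnegative by Step 3. ∎

## C Proof of Lemma 3

We have $\mathcal R=k(A+nB)\in(0,A+B)$. By (5),
$$\partial_A\mathcal R=n+2v/q,\qquad \partial_B\mathcal R=a\delta+kn-2av/q .$$
Both are bounded for $a\ge1$, because $q\delta\le v\le1$ and $q\ge\sigma^2ka$. Extended by $\bar kA$ for $B\le0$, the function $\mathcal R$ is thus locally Lipschitz on $\{A>0\}$. So (7) has a unique local strong solution, with $B_t>0$ for $t>0$.

Substituting (4) and (5) gives
$$\mu R+\tfrac12\sigma^2\dot R=-(q-\lambda)a.\tag{14}$$
The ratio $a=A/B$ satisfies $da=-(q-\lambda)a\,dt+\sigma R\,d\hat W$, and $\dot a=R$. Itô's formula and (14) then yield (8).

By Lemma 2(i), $\mu\ge-C(1+|s|)$ for $s\le0$, so $s$ does not reach $-\infty$ in finite time. The process $\log(A+B)$ has bounded drift and volatility. The solution is therefore global, with $A>0$.

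The derivative of $1/x$ with respect to $s$ is $-p$, and $\dot p=-np$. By the definition of $\mu$, the drift of $Z$ is $Z-z$. The drift of $P$ is
$$P\big[\lambda-q-\mu n+\tfrac12\sigma^2(n^2-\dot n)\big],$$
which equals $P(1+\lambda-\varphi)$ by (6). This proves (9). The initial values follow from $Z=1/(A+kB)$.

Finally, set $G=c^*+p(q/2-\lambda)$. Since $pq=\sigma^2k^2(1-k')$, the difference $G-c^*$ is bounded, and $G_0=\sigma^2\bar k^2/2$. By (5), $G-\log B$ is a function of $s$ with derivative $R/x$. Using (14), under truth-telling,
$$dG=(G-c^*)\,dt+\sigma k(1-k')\,dW .$$
As $\mathbb E|G_t|\le C(1+t)$, discounting and integrating gives $J(c^*)=G_0$. ∎

## D Proof of Lemma 6 for $i=2,3$

I drop the subscript $N$, and use subscripts $r$ and $s$ for points of evaluation. Let $r=s-m$, so that $dr=(\mu_s+\lambda m)dt+\sigma dW$, and define
$$V=\frac1{x_rB}.$$
Then $V/Z=\exp\int_r^sk\le e^{|m|}$ and $V_0=1$. Itô's formula gives (11) with $\varrho=-\sigma k_r$ and $hV=p_rH(r,s)/B$, where
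$$H(r,s)=\frac{w_se^{-r}}{p_r}-\frac{1+q_s-\lambda}{k_r}-\mu_s+\lambda(r-s)+\frac{\sigma^2n_r}2 .$$
The definition of $\mu$ gives $H(s,s)=0$. By (3) and (6),
$$k_r\,\partial_rH=D(r,s):=k_r\varphi_r(1-n_r)\Big(1-\frac{w_s}{w_r}\Big)-\delta_r(q_r-q_s).$$
It suffices to show that $D\ge0$ for $s<r$ under $C_2$, and that $D\le0$ for $s>r$ under $C_3$. By (6) and $\dot n\ge0$,
$$k\varphi(1-n)\ge\delta(1+q).\tag{15}$$

*Over-reporting, $s>r$.* Under $C_3$, $\kappa\equiv1$. By Lemma 5(ii), $w$ is increasing and $(1+q)/w$ is nonincreasing. Hence
$$q_s-q_r\le(1+q_r)(w_s/w_r-1),$$
and (15) gives $D\le0$.

*Under-reporting, $s<r$.* Let $\Phi(u)=1+u+(\kappa_r-1)\max\{u,0\}$. Note that $q<0$ only where $\kappa=1$. Lemma 5(ii) therefore gives $\dot q\le(\dot w/w)\Phi(q)$ on $(-\infty,r]$.

Consider $\ell=q_r-\Phi(q_r)(1-w/w_r)$. Since $\Phi$ has slope at least one, $\Phi(\ell)\le\Phi(q_r)w/w_r$ on $(-\infty,r]$. That is, $\dot\ell\ge(\dot w/w)\Phi(\ell)$. As $\ell_r=q_r$, comparison backward from $r$ gives $q_s\ge\ell_s$. Thus
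$$D\ge\Big(1-\frac{w_s}{w_r}\Big)\big[k\varphi(1-n)-\delta(1+\kappa q)\big]_r .$$

If $\kappa_r=1$, the bracket is nonnegative by (15). If $\kappa_r>1$, then $\bar k>1/2$, so $C_2$ gives $\lambda\ge1/4$. Also $r>-N$, so the functions at $r$ are unmodified. By (4), $q\delta\le v$ and $\eta\le1$, the bracket satisfies
$$(1-k)\eta-\kappa q\delta\ \ge\ \kappa\lambda n-(\kappa-1)(1-k)\ =\ \frac{(\lambda-\frac14)n^2+\big(1-k-\frac n2\big)^2}{1-k}\ \ge\ 0 .$$
Hence $H\ge0$ on the required range, and so $h\ge0$. ∎
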